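\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\Oh}{\mathcal O}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newcommand{\Om}{\Omega}
\newcommand{\re}{\operatorname{Re}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\begin{document}

\title[Green functions of degenerating ideals]{Green functions of degenerating ideals: a convergence criterion, and poles of any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

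\begin{abstract}
Let $\Om\subset\C^n$ be a bounded hyperconvex domain and $\I_\eps$ a family of ideals of bounded length, not necessarily radical, whose zeros stay in a compact set. We prove that the pluricomplex Green functions $G_{\I_\eps}$ converge if and only if $\limsup\I_\eps^{p+n-1}\subset\liminf\I_\eps^p$ for all $p$. If a power $\I_\eps^p$ tends to $\I_{(p)}$, the limit function lies between $p^{-1}G_{\I_{(p)}}$ and $(p+n-1)^{-1}G_{\I_{(p)}}$. On strongly pseudoconvex domains, the sufficiency and the estimate hold for arbitrary coherent ideals defined near the closure, whose varieties may have any dimension and may meet the boundary. In particular, the Green function of every such ideal is continuous. This extends a theorem of Rashkovskii and Thomas on simple poles colliding at one point, and we answer the three questions at the end of their paper.
\end{abstract}

\keywords{pluricomplex Green function, ideals of holomorphic functions, Skoda division, privileged neighborhoods}

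\maketitle

\section{Introduction}

The pluricomplex Green function $G_\I$ of an ideal $\I$ is the largest nonpositive plurisubharmonic function with logarithmic singularities prescribed by $\I$ \cite{RaSi}. It does not depend continuously on the ideal. Suppose that $\I_\eps$ is the ideal of $N$ distinct points of a bounded hyperconvex domain $\Om\subset\C^n$, and that all the points tend to $a\in\Om$ as $\eps\to0$. If $\I_\eps\to\I$, then $G_{\I_\eps}\to G_\I$ only when $\I$ is a complete intersection \cite{MRST}.

Rashkovskii and Thomas \cite[Theorem 1.1]{RT} found that the missing information is carried by the powers of the ideals. They proved that if $\I_\eps^p$ has a limit $\I_{(p)}$ for every $p$, then $G_{\I_\eps}$ tends to the upper regularization of $\sup_p p^{-1}G_{\I_{(p)}}$, and they asked what happens for non-radical ideals. Their hypothesis is not necessary: four colliding points can give different limit ideals and the same limit function \cite{HT}. Dieu and Thomas \cite{DT} allowed several cluster points, compared the modes of convergence, and gave a criterion in terms of the Monge-Amp\`ere mass of $(\limsup G_{\I_\eps})^*$. For homothetic pole sets, Nivoche \cite{Ni2} identified the Lelong number of the limit with the Waldschmidt constant. All these results concern a fixed number of simple poles.

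\medskip

The proof in \cite{RT} bounds the limit from below and concludes by comparing Monge-Amp\`ere masses. Here that comparison is replaced by a bound from above, which is quantitative and does not require the poles to be isolated. Our first main result is an algebraic characterization of convergence; see Section \ref{basic} for the notation.

\begin{theorem}\label{main}
Let $\Om\subset\C^n$ be a bounded hyperconvex domain, and let $\I_\eps\subset\Oh(\Om)$ be ideals of uniformly bounded length whose zero sets lie in a fixed compact subset of $\Om$. The following are equivalent as $\eps\to0$:
\begin{enumerate}
\item[(i)] the functions $G_{\I_\eps}$ converge in $L^1_{\rm loc}(\Om)$;
\item[(ii)] the functions $\exp G_{\I_\eps}$ converge uniformly on $\Om$;
\item[(iii)] $\limsup\I_\eps^{p+n-1}\subset\liminf\I_\eps^p$ for every $p\in\N$;
\item[(iv)] the inclusion in {\rm(iii)} holds for infinitely many $p$.
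\end{enumerate}
In that case the limit $G$ equals $\sup_p p^{-1}G_{\liminf\I_\eps^p}$ at every point, and $e^G$ is continuous. Moreover, for each $p$ such that $\I_\eps^p$ has a limit $\I_{(p)}$,
\begin{equation}\label{sandwich}
\frac1p\,G_{\I_{(p)}}\le G\le\frac1{p+n-1}\,G_{\I_{(p)}}\quad\text{on }\Om.
\end{equation}
\end{theorem}

Convergence of all the powers implies (iii), so this contains the theorem of \cite{RT}. Even in that case it gives more: no regularization is needed, and a single limit ideal determines $G$ up to a relative error $(n-1)/p$, whatever the number of poles. The shift $n-1$ is optimal in (iii) and in \eqref{sandwich}.

The second main result drops all restrictions on the ideals. Their varieties may have positive dimension and may meet $\partial\Om$ in any way, and the number of isolated poles may tend to infinity.

\begin{theorem}\label{main2}
Let $\Om\subset\C^n$ be a bounded strongly pseudoconvex domain with $C^2$ boundary, and let $\I_\eps$ be coherent ideal sheaves on an open set $U\supset\overline\Om$. Denote by $\I_p^-$ the sheaf generated by $\liminf\I_\eps^p(U)$, and by $\I_p^+$ the sheaf generated by $\limsup\I_\eps^p(\Om)$. Assume that
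\begin{equation}\label{hyp}
\I^+_{p+n-1}\subset\I_p^-\quad\text{on $\Om$, for infinitely many }p.
\end{equation}
Put $G=\sup_p p^{-1}G_{\I_p^-}$. Then $e^G$ is continuous and $\exp G_{\I_\eps}\to e^G$ locally uniformly on $\Om$. Estimate \eqref{sandwich} holds for each $p$ such that $\I_p^+=\I_p^-=:\I_{(p)}$ on $\Om$.
\end{theorem}

Condition \eqref{hyp} is satisfied by every family that depends holomorphically on $\eps$ (Example \ref{families}). Already the constant family gives the following.

\begin{cor}\label{cont}
If $\Om$ is as in Theorem \ref{main2} and $\I$ is a coherent ideal sheaf near $\overline\Om$, then $G_\I:\Om\to[-\infty,0]$ is continuous.
\end{cor}

For hypersurfaces that meet the boundary, the continuity problem goes back to L\'arusson and Sigurdsson \cite{LS}. The best result we know is that of Dao, Nguyen and Tran \cite{DNT}, where the history is also told. It covers reduced hypersurfaces in a class of B-regular domains that includes the convexifiable ones. Their domains may be weakly pseudoconvex, while Corollary \ref{cont} allows any codimension and any multiplicities.

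The main ingredient of Theorem \ref{main2} is Theorem \ref{outer}, which says that the Green function of an arbitrary ideal is stable when a strongly pseudoconvex domain is approximated from outside. For finitely many interior poles this is known \cite{Ni1,DT}; the difficulty lies at the points where the variety meets the boundary.

Some of the tools are borrowed. Approximation by means of the Ohsawa-Takegoshi theorem is due to Demailly \cite{De1}, and was applied to Green functions in \cite{Ni1,DT} and to graded families of ideals in \cite{R}. The shift $n-1$ is that of the Brian\c con-Skoda theorem. It plays a similar role in Waldschmidt's inequality \cite{Wa} and in the work of Ein, Lazarsfeld and Smith on symbolic powers \cite{ELS}.

Theorem \ref{main} settles the third question of \cite{RT} for ideals of bounded length. The other two are answered in the last section.

\section{Some basic notions}\label{basic}

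The parameter $\eps$ runs over a set $A\subset\C$ with $0\in\overline A\setminus A$. We write $|\cdot|$ for the Euclidean norm, $\B$ for the unit ball, $h\cdot F=\sum h_iF_i$, and $\m_a$ for the maximal ideal at $a$. Plurisubharmonic functions may be identically $-\infty$.

\begin{defn}{\rm\cite{MRST}}
Let $\J_\eps$ be ideals of $\Oh(D)$. Then $\liminf\J_\eps$ is the set of locally uniform limits, as $\eps\to0$, of families $f_\eps\in\J_\eps$. The ideal $\limsup\J_\eps$ is generated by the locally uniform limits of sequences $f_j\in\J_{\eps_j}$ with $\eps_j\to0$. When the two ideals agree, $\J_\eps$ {\rm converges}.
\end{defn}

The space $\Oh(D)$ is separable and metrizable, so by Kuratowski's compactness theorem \cite[\S29]{Ku} every sequence of ideals has a convergent subsequence.

For a coherent ideal sheaf $\I$, we denote by $\I(D)$ its sections over $D$ and by $V(\I)$ its zero set. Any family of global functions generates a coherent sheaf. The \emph{length} of an ideal $\I\subset\Oh(\Om)$ is $\dim\Oh(\Om)/\I$. On a pseudoconvex domain, an ideal of finite length and its powers are finitely generated, and Cartan's Theorem B lets us identify them with the sheaves they generate.

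\begin{defn}{\rm\cite{RaSi}}
Let $\F_{\I,D}$ be the class of plurisubharmonic functions $u\le0$ on the open set $D$ such that locally $u\le\log|f|+O(1)$, where $f=(f_1,\dots,f_k)$ are local generators of $\I$. The {\rm Green function} $G_{\I,D}$ is the upper envelope of $\F_{\I,D}$. We abbreviate $G_{\I,\Om}$ to $G_\I$.
\end{defn}

By \cite[Theorem 2.5]{RaSi}, $G_{\I,D}\in\F_{\I,D}$. It is clear that $G_{\I,D}$ increases with $\I$ and decreases with $D$, that $G_{\I^p,D}=p\,G_{\I,D}$, and that
\begin{equation}\label{schwarz}
\log|g|\le G_{\I,D}+\log\sup\nolimits_D|g|,\qquad g\in\I(D).
\end{equation}

We will use four classical results. In the first two, $D\subset\C^n$ is a bounded pseudoconvex domain.

\smallskip
(A) \emph{Extension} \cite{OT}. If $\varphi$ is plurisubharmonic on $D$ and $\varphi(x)>-\infty$, there is $g\in\Oh(D)$ with $g(x)=e^{\varphi(x)}$ and $\int_D|g|^2e^{-2\varphi}\le C_D$, where $C_D$ depends only on $D$.

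\smallskip
(B) \emph{Division} \cite{Sk}, \cite[VIII.9]{De2}. Let $f\in\Oh(D)^k$, $|f|<1$, and $m\in\N$. If $g\in\Oh(D)$ and $J=\int_D|g|^2|f|^{-2(m+n+1)}<\infty$, then $g=\sum_{|\alpha|=m}h_\alpha f^\alpha$ with $h_\alpha\in\Oh(D)$ and $\int_D|h|^2\le C(m,n,k)\,J$. This is Skoda's theorem applied $m$ times.

\smallskip
(C) \emph{Sharp local division}. If $f$ generates $\I$ near $x$ and $|g|^2|f|^{-2(p+n-1)}$ is integrable near $x$, then the germ of $g$ lies in $\I_x^p$. This is the standard proof of the Brian\c con-Skoda theorem \cite[VIII.10]{De2}: one replaces $f$ by $n$ elements of $\I_x$ with comparable norm, notes on a resolution that the exponent can be increased slightly, and applies Skoda's theorem $p$ times.

\smallskip
(D) \emph{Privileged neighborhoods} \cite{Ca}, \cite[II.D]{GR}. Let $\Gamma$ be an $a\times b$ matrix of holomorphic functions near $0$. There are arbitrarily small closed polydiscs $\Delta$ centered at $0$, in suitable linear coordinates, and constants $C_\Delta$ with the following property. Every $y\in\Oh(\Delta)^a$ whose germ at $0$ lies in $\Gamma\Oh_0^b$ equals $\Gamma q$, where $q\in\Oh(\Delta)^b$ and $\sup_\Delta|q|\le C_\Delta\sup_\Delta|y|$. Here $\Oh(\Delta)$ denotes the functions holomorphic near $\Delta$.

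\begin{lemma}\label{extremal}
Let $\I$ be a coherent ideal sheaf on a bounded pseudoconvex domain $D$, and let $G_{\I,D}(x)>-\infty$. For each $p\in\N$ there is $g\in\I^p(D)$ such that $g(x)=\exp\big((p+n-1)G_{\I,D}(x)\big)$ and $\int_D|g|^2\le C_D$.
\end{lemma}

\begin{proof}
Apply (A) to $\varphi=(p+n-1)G_{\I,D}\le0$. Since $G_{\I,D}\in\F_{\I,D}$, (C) gives $g\in\I^p(D)$.
\end{proof}

\section{Variation of the domain}\label{variation}

In this section $\Om=\{\rho<0\}$ is a bounded strongly pseudoconvex domain. The function $\rho$ is $C^2$ and strictly plurisubharmonic near $\overline\Om$, and $d\rho\ne0$ on $\partial\Om$. For small $t>0$, the domains $\Om_t=\{\rho<t\}$ form a basis of pseudoconvex neighborhoods of $\overline\Om$.

\begin{theorem}\label{outer}
Let $\I$ be a coherent ideal sheaf near $\overline\Om$. Then $G_{\I,\Om_t}(x)$ increases to $G_{\I,\Om}(x)$ as $t\downarrow0$, for every $x\in\Om$.
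\end{theorem}

We may assume $\I\ne0$. Fix a small $t_0>0$ and generators $f=(f_1,\dots,f_k)$ of $\I$ near $\overline{\Om_{t_0}}$, with $|f|<1$. Write $G_t=G_{\I,\Om_t}$ and $G_0=G_{\I,\Om}$, so that $\log|f|\le G_t\le G_0$ on $\Om$.

The theorem will be deduced, at the end of the section, from Proposition \ref{key}. That proposition is proved by rescaling near a boundary point. The rescaled ideals degenerate, so we first need two algebraic estimates that are uniform under degeneration. The first is the stability of exact sequences familiar from Douady's work \cite{Dou}.

\begin{lemma}\label{perturb}
Let $\Sigma,\Gamma$ be holomorphic matrices near $0\in\C^n$ such that $\Oh_0^c\xrightarrow{\Sigma}\Oh_0^b\xrightarrow{\Gamma}\Oh_0^a$ is exact. Let $\Sigma_j\to\Sigma$ and $\Gamma_j\to\Gamma$ be holomorphic matrices converging uniformly near $0$, with $\Gamma_j\Sigma_j=0$. Then there are an arbitrarily small closed polydisc $\Delta$ centered at $0$ and a constant $C$ such that, for all large $j$, each $y\in\Gamma_j\Oh(\Delta)^b$ equals $\Gamma_jq$ for some $q\in\Oh(\Delta)^b$ with $\sup_\Delta|q|\le C\sup_\Delta|y|$.
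\end{lemma}

\begin{proof}
Apply (D) to the block diagonal matrix with blocks $\Gamma$ and $\Sigma$. This gives $\Delta$ and $C_0$ that serve for both. Let $\|\cdot\|$ be the supremum norm on $\Delta$, and put $\theta_j=\|\Gamma_j-\Gamma\|+\|\Sigma_j-\Sigma\|$.

Suppose $y=\Gamma_jq$. There is $q'$ with $\Gamma q'=\Gamma q$ and $\|q'\|\le C_0(\|y\|+\theta_j\|q\|)$. By exactness, $q-q'=\Sigma s$ with $\|s\|\le C_0(\|q\|+\|q'\|)$. The vector
$$q''=q-\Sigma_js=q'+(\Sigma-\Sigma_j)s$$
satisfies $\Gamma_jq''=y$. As soon as $\theta_j$ is small in terms of $C_0$, it also satisfies $\|q''\|\le2C_0\|y\|+\frac12\|q\|$. Hence the infimum of $\|q\|$ over all solutions is at most $4C_0\|y\|$.
\end{proof}

In the next lemma no bound is assumed on the coefficients of $F$. It may be viewed as an archimedean analogue of the degree bounds for syzygies over valuation rings in \cite{As}.

\begin{lemma}\label{poly}
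Given $n,r,M$, there are constants $C,\mu$ with the following property. Let $F=(F_1,\dots,F_r)$ be polynomials on $\C^n$ of degree at most $M$, and let $h\in\Oh(\frac12\B)^r$ satisfy $|h|+|h\cdot F|\le1$. Then there is a vector $P$ of polynomials such that $P(0)=h(0)$ and
$$|P(z)|+|P(z)\cdot F(z)|\le C(1+|z|)^\mu,\qquad z\in\C^n.$$
\end{lemma}

\begin{proof}
Otherwise there are pairs $(F^j,h^j)$ for which the conclusion fails with $C=\mu=j$. Let $R=\bigoplus R_l$ be the graded ring $\C[z_0,\dots,z_n]$, and let $\widehat F^j\in(R_M)^r$ be the homogenization of $F^j$. Consider the graded modules
$$\M^j=\{(P,P\cdot\widehat F^j):P\in R^r\}\subset E=\bigoplus_{l\ge0}E_l,\qquad E_l=(R_l)^r\oplus R_{l+M}.$$
Each $\M^j$ is generated in degree $0$, and $\dim\M^j_l=r\dim R_l$ does not depend on $j$. After a diagonal extraction, $\M^j_l$ tends to some $\M_l$ in the Grassmannian of $E_l$, for every $l$. Then $\M=\bigoplus\M_l$ is a graded submodule of $E$, so it has a finite presentation
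$$E''\xrightarrow{\Sigma}E'\xrightarrow{\Gamma}\M\to0$$
by graded free modules and maps of degree $0$.

Approximate each column of $\Gamma$ by an element of $\M^j$ of the same degree. This gives maps $\Gamma_j:E'\to\M^j$ with $\Gamma_j\to\Gamma$ coefficientwise. Fix $l$. For large $j$, the rank of $\Gamma_j$ on $E'_l$ is at least $\dim\M_l=\dim\M^j_l$. Therefore $\Gamma_j(E_l')=\M_l^j$, and the kernel of $\Gamma_j$ in $E'_l$ tends to that of $\Gamma$. Taking $l=0$, we see that $\Gamma_j$ is onto $\M^j$ for large $j$. Taking for $l$ the degrees of the columns of $\Sigma$, we find $\Sigma_j\to\Sigma$ with $\Gamma_j\Sigma_j=0$.

Now set $z_0=1$, keeping the same names for the matrices. Dehomogenization is exact and $\Oh_0$ is flat over $\C[z_1,\dots,z_n]$, so Lemma \ref{perturb} applies, with some $\Delta\subset\frac12\B$. The vector $y^j=(h^j,h^j\cdot F^j)$ is a holomorphic combination of the generators of $\M^j$, hence of the columns of $\Gamma_j$, and $|y^j|\le1$. Thus $y^j=\Gamma_jq^j$ on $\Delta$, with $q^j$ bounded independently of $j$.

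The polynomial vector $\Gamma_j(z)q^j(0)$ has the form $(P^j,P^j\cdot F^j)$, and $P^j(0)=h^j(0)$. Its degree and its coefficients are bounded independently of $j$, which is a contradiction.
\end{proof}

Let $\delta(y)$ denote the distance from $y$ to $\partial\Om$.

\begin{lemma}\label{growth}
There are $\kappa\in\N$ and $C$ such that $e^{G_0}\le C|f|\,\delta^{-\kappa}$ on $\Om$.
\end{lemma}

\begin{proof}
By Hironaka's theorem there is a proper modification $\pi$ of a neighborhood of $\overline\Om$ by a manifold on which $\pi^*\I$ is locally generated by a monomial. Cover $\pi^{-1}(\overline\Om)$ by finitely many coordinate polydiscs $\{|w_i|<\frac12\}$ such that, on the corresponding unit polydiscs, $\pi$ is Lipschitz and $|f\circ\pi|$ is comparable to the modulus of a monomial $w^\beta$. Over $\Om$, the function $\psi=G_0\circ\pi-\log|w^\beta|$ is locally bounded above, so it extends plurisubharmonically across $\{w^\beta=0\}$.

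Let $y=\pi(w^0)\in\Om$, with $w^0$ in one of the small polydiscs. Put $r=c\,\delta(y)$, where $c>0$ is a small constant. The closed polydisc of center $w^0$ and radius $3r$ then lies in the unit polydisc and over $\Om$. Let $r_i=3r$ if $|w_i^0|\le2r$, and $r_i=r$ otherwise. On the torus $\{|w_i-w_i^0|=r_i\}$ we have $|w_i|\ge r$ for all $i$, so $\psi\le|\beta|\log(1/r)$ there. By the maximum principle the same bound holds at $w^0$.
\end{proof}

\begin{prop}\label{key}
For each $\eta>0$ there is $C_\eta>0$ such that
$$G_0(x)+\eta\log|f(x)|\le G_t(x)+C_\eta$$
whenever $x\in\Om$ and $0<t\le\min(t_0,|\rho(x)|)$.
\end{prop}

\begin{proof}
We may assume $f(x)\ne0$. Put $d=|\rho(x)|$. When $d$ is bounded below, Lemma \ref{growth} gives $G_0(x)\le\log|f(x)|+C\le G_t(x)+C$. So let $d$ be small, in particular $d\le\min(1,t_0)$. Fix $m\in\N$ with $(n+1)/m\le\eta$, and put $l=m+n+1$, $L=l\kappa$. The constants below may depend on $m$, but not on $x$.

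\smallskip
\emph{Step 1: a local function.} Choose an orthonormal basis $e_1,\dots,e_n$ of $\C^n$ such that $e_2,\dots,e_n$ span $\ker\partial\rho(x)$, and define
$$\lambda(z)=x+c\Big(d\,z_1e_1+\sqrt d\sum_{j\ge2}z_je_j\Big).$$
For a small constant $c\in(0,1)$, Taylor's formula gives $\rho\circ\lambda\le-d/2$ on $\B$. Hence $\delta\circ\lambda\ge d/C$ on $\B$. Note also that $|\lambda(z)-x|\le\sqrt d\,|z|$ for all $z$.

By (A) there is $g\in\Oh(\B)$ with $g(0)=e^{lG_0(x)}$ and $\int_\B|g|^2e^{-2lG_0\circ\lambda}\le C$. Therefore $\int_\B|g|^2\le C$ and, by Lemma \ref{growth}, $\int_\B|g|^2|f\circ\lambda|^{-2l}\le Cd^{-2L}$. By (B) and the mean value inequality,
\begin{equation}\label{local}
g=\sum_{|\alpha|=m}h_\alpha\,(f^\alpha\circ\lambda),\qquad |g|\le C\ \text{ and }\ |h|\le Cd^{-L}\ \text{ on }\tfrac12\B.
\end{equation}

\smallskip
\emph{Step 2: a global function of polynomial growth.} Let $T_\alpha$ be the Taylor polynomial of $f^\alpha$ at $x$ of degree $2L-1$. We have $|f^\alpha(y)-T_\alpha(y)|\le C|y-x|^{2L}$ on $\Om_{t_0}$, so
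\begin{equation}\label{taylor}
|(f^\alpha-T_\alpha)(\lambda(z))|\le Cd^L|z|^{2L}\quad\text{whenever }\lambda(z)\in\Om_{t_0}.
\end{equation}
Put $F_\alpha=d^{-L}\,T_\alpha\circ\lambda$. By \eqref{local} and \eqref{taylor}, both $d^Lh$ and
$$d^Lh\cdot F=g-\sum_\alpha h_\alpha\,(f^\alpha-T_\alpha)\circ\lambda$$
are bounded by $C$ on $\frac12\B$. Lemma \ref{poly} gives polynomials $P_\alpha$ with $P(0)=d^Lh(0)$ and $|P|+|P\cdot F|\le C(1+|z|)^\mu$. Define
$$\widetilde g=d^{-L}\sum_\alpha(P_\alpha\circ\lambda^{-1})\,f^\alpha\in\I^m(\Om_{t_0}).$$
Then $\widetilde g(x)=g(0)=e^{lG_0(x)}$. Since $\widetilde g\circ\lambda=P\cdot F+d^{-L}\sum P_\alpha\,(f^\alpha-T_\alpha)\circ\lambda$, a second use of \eqref{taylor} yields
\begin{equation}\label{global}
|\widetilde g(y)|\le C\big(1+|\lambda^{-1}(y)|\big)^{\mu+2L},\qquad y\in\Om_{t_0}.
\end{equation}

\smallskip
\emph{Step 3: removing the growth.} Consider the Levi polynomial
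$$\Lambda(y)=\sum_j\rho_{z_j}(x)(y_j-x_j)+\tfrac12\sum_{i,j}\rho_{z_iz_j}(x)(y_i-x_i)(y_j-x_j).$$
There are constants $\gamma,r_0>0$ such that $\rho(y)\ge-d+2\re\Lambda(y)+\gamma|y-x|^2$ for $|y-x|<r_0$. Hence $\Phi=3d-2\Lambda$ satisfies
$$\re\Phi(y)\ge d+\gamma|y-x|^2\quad\text{on }W=\Om_d\cap\{|y-x|<r_0\}.$$
Let $y=\lambda(z)\in W$. Then $|\Lambda(y)|\le2|\Phi(y)|$, and
$$d\,|z_1|\le C\big(|\Lambda(y)|+|y-x|^2\big)\le C|\Phi(y)|,\qquad d\sum_{j\ge2}|z_j|^2\le C|y-x|^2\le C|\Phi(y)|.$$
As $|\Phi|\ge d$, it follows that $1+|\lambda^{-1}(y)|\le C|\Phi(y)|/d$ on $W$. On all of $\Om_d$ we have $1+|\lambda^{-1}(y)|\le C/d$.

Put $b_0=\log\big(4d/(\gamma r_0^2)\big)$. Define $\phi=\max\{\log(d/|\Phi|),b_0\}$ on $W$, and $\phi=b_0$ on $\Om_d\cap\{|y-x|>r_0/2\}$. The two definitions agree on the overlap. So $\phi$ is plurisubharmonic on $\Om_d$, and
$$\phi(x)\ge-\log3,\qquad\phi(y)\le C-\log\big(1+|\lambda^{-1}(y)|\big).$$
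By \eqref{global}, the function $m^{-1}\big(\log|\widetilde g|+(\mu+2L)\phi-C\big)$ belongs to $\F_{\I,\Om_d}$ for a suitable $C$. Evaluating it at $x$ and using $G_0\ge\log|f|$, we obtain for $t\le d$
$$G_t(x)\ge G_d(x)\ge\frac lm\,G_0(x)-C\ge G_0(x)+\eta\log|f(x)|-C.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{outer}]
On $V(\I)$ all the functions equal $-\infty$. Fix $x\in\Om$ with $f(x)\neq0$, and $\eta>0$. Choose $0<\tau<|f(x)|$ with $\eta\log\tau\le-C_\eta$.

Take a smooth function $b$ on $\C^n$ with $-\eta/2\le b+\log\max(|f|,\tau)\le0$ on $\Om_{t_0}$, and $B>0$ such that $b+B\rho$ is plurisubharmonic on $\Om_{t_0}$. Then $\log|f|+b+B(\rho-t)\in\F_{\I,\Om_t}$. With $s=\min(t_0,\eta/(4B))$, this shows that
\begin{equation}\label{barrier}
G_t\ge-\eta\quad\text{on }\{-s\le\rho\le0,\ |f|\ge\tau\},\qquad0<t\le s.
\end{equation}

Let $0<t\le s$, $u=G_0+2\eta\log|f|-\eta$, and $O=\Om\cap\{|f|>\tau\}$. We claim that $\limsup_{O\ni y\to\zeta}u(y)\le G_t(\zeta)$ for every $\zeta\in\partial O$. If $\rho(\zeta)\ge-s$, this follows from \eqref{barrier}, because $u\le-\eta$. Otherwise $\zeta\in\Om$, $|f(\zeta)|=\tau$ and $t<|\rho(\zeta)|$. Then Proposition \ref{key} gives $u(\zeta)\le G_t(\zeta)+C_\eta+\eta\log\tau\le G_t(\zeta)$, and the claim follows by upper semicontinuity.

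The function equal to $\max(u,G_t)$ on $O$ and to $G_t$ on $\Om_t\setminus O$ is therefore plurisubharmonic. It is nonpositive and equals $G_t$ near $V(\I)$, so it belongs to $\F_{\I,\Om_t}$. Hence
$$G_t(x)\ge G_0(x)+2\eta\log|f(x)|-\eta,\qquad 0<t\le s,$$
and $\eta$ is arbitrary.
\end{proof}

\section{Proof of the main results}\label{proofs}

We treat the two theorems together. In the setting of Theorem \ref{main} we put $U=\Om$ and define $\I_p^\pm$ as in Theorem \ref{main2}. Let
$$\underline G(x)=\liminf_{\eps\to0,\ y\to x}G_{\I_\eps}(y),\qquad\overline G(x)=\limsup_{\eps\to0,\ y\to x}G_{\I_\eps}(y).$$
The first function is lower semicontinuous and the second is upper semicontinuous. We begin with the bound from above.

\begin{prop}\label{upper}
For every $p$, we have $(p+n-1)\,\overline G\le G_{\I_p^+}$.
\end{prop}

\begin{proof}
Let $\overline G(x)>-\infty$. Choose $\eps_j\to0$ and $x_j\to x$ with $G_{\I_{\eps_j}}(x_j)\to\overline G(x)$. By \cite[Theorem 3.2.12]{Hor} we may assume that $G_{\I_{\eps_j}}$ converges in $L^1_{\rm loc}$ and almost everywhere to a plurisubharmonic function $u\le0$. The mean value inequality gives $u(x)\ge\overline G(x)$.

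Let $y$ be a point where $G_{\I_{\eps_j}}(y)\to u(y)>-\infty$. Apply Lemma \ref{extremal} to $\I_{\eps_j}$ at $y$ and extract a convergent subsequence. We get $g\in\I_p^+(\Om)$ with $g(y)=e^{(p+n-1)u(y)}$ and $\int_\Om|g|^2\le C_\Om$. If $y$ lies in a ball $D\Subset\Om$, then by \eqref{schwarz}
$$(p+n-1)\,u(y)\le G_{\I_p^+,D}(y)+C,$$
with $C$ independent of $y$. This holds for almost every $y\in D$, hence for all $y\in D$, since both sides are plurisubharmonic. As $D$ is arbitrary and $G_{\I_p^+,D}\in\F_{\I_p^+,D}$, we conclude that $(p+n-1)u\in\F_{\I_p^+,\Om}$.
\end{proof}

The bound from below comes at first with a loss in the domain.

\begin{lemma}\label{lower}
Let $D'\subset U$ be a bounded pseudoconvex domain, $D\Subset D'$ an open set, and $x\in D$. Then
$$\liminf_{\eps\to0,\ y\to x}G_{\I_\eps,D}(y)\ge p^{-1}G_{\I_p^-,D'}(x).$$
\end{lemma}

\begin{proof}
We may assume $a=G_{\I_p^-,D'}(x)>-\infty$. For each $m$, Lemma \ref{extremal} gives $g\in(\I_p^-)^m(D')$ with $g(x)=e^{(m+n-1)a}$ and $|g|\le C$ on $\overline D$, where $C$ does not depend on $m$.

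Choose a pseudoconvex open set $D''$ with $D\Subset D''\Subset D'$. The sheaf $\I_p^-$ is generated on $D''$ by finitely many functions $f_i=\lim f_{i,\eps}$, with $f_{i,\eps}\in\I_\eps^p(U)$. By Theorem B, $g=\sum_{|\alpha|=m}h_\alpha f^\alpha$ with $h_\alpha\in\Oh(D'')$. The functions $g_\eps=\sum h_\alpha f_\eps^\alpha$ are sections of $\I_\eps^{pm}$ and tend to $g$ uniformly on $\overline D$. By \eqref{schwarz}, $pm\,G_{\I_\eps,D}\ge\log|g_\eps|-\log(2C)$ for small $\eps$. So the lower limit is at least $\big((m+n-1)a-\log(2C)\big)/(pm)$. Let $m\to\infty$.
\end{proof}

For Theorem \ref{main2}, the loss is removed by Theorem \ref{outer}. For Theorem \ref{main} a standard barrier suffices; compare \cite[Lemma 2.1]{DT}. In that setting, let $\rho$ be a continuous negative plurisubharmonic exhaustion function of $\Om$, and put $D_s=\{\rho<-s\}$. Let $N$ bound the lengths, and fix $s_0>0$ such that all the sets $V(\I_\eps)$ lie in one compact subset of $D_{s_0}$. Put
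$$u_\eps(z)=N\sum_{a\in V(\I_\eps)}\log|z-a|.$$

\begin{lemma}\label{inner}
In the setting of Theorem \ref{main}, there are constants $M,B>0$ such that, for all $\eps$ and all $0<s\le s_0$,
$$G_{\I_\eps}\ge u_\eps-M\ \text{ on }\Om,\qquad G_{\I_\eps}\ge B\rho\ \text{ on }\Om\setminus D_{s_0},$$
$$G_{\I_\eps}\ge G_{\I_\eps,D_s}-Bs\ \text{ on }D_s.$$
\end{lemma}

\begin{proof}
The sum defining $u_\eps$ has at most $N$ terms. So there is $M>0$ such that $u_\eps\le M$ on $\Om$ and $u_\eps\ge-M$ outside $D_{s_0}$. The stalk of $\I_\eps$ at $a$ contains $\m_a^N$, hence $u_\eps-M\in\F_{\I_\eps,\Om}$.

Let $B=4M/s_0$. Consider the function equal to $u_\eps-3M$ on $D_{s_0}$, to $\max(u_\eps-3M,B\rho)$ on $\{-s_0\le\rho\le-s_0/2\}$, and to $B\rho$ elsewhere. It belongs to $\F_{\I_\eps,\Om}$, which gives the second inequality.

In particular $G_{\I_\eps}\ge-Bs$ on $\partial D_s$. Therefore $\max(G_{\I_\eps,D_s}-Bs,G_{\I_\eps})$, extended by $G_{\I_\eps}$ outside $D_s$, also belongs to $\F_{\I_\eps,\Om}$. This gives the third.
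\end{proof}

We can now state the central estimate. It requires no convergence of the ideals.

\begin{prop}\label{both}
In the setting of either theorem, for every $p\in\N$,
\begin{equation}\label{twosided}
\frac1p\,G_{\I_p^-}\le\underline G\le\overline G\le\frac1{p+n-1}\,G_{\I_p^+}\quad\text{on }\Om.
\end{equation}
If \eqref{hyp} holds, then $\underline G=\overline G=\sup_pp^{-1}G_{\I_p^-}=:G$, the function $e^G$ is continuous, and $\exp G_{\I_\eps}\to e^G$ locally uniformly on $\Om$.
\end{prop}

\begin{proof}
The last inequality is Proposition \ref{upper}. For the first one, in the setting of Theorem \ref{main}, apply Lemma \ref{lower} with $D=D_s$ and $D'=\Om$. By Lemma \ref{inner} we get $\underline G\ge p^{-1}G_{\I_p^-}-Bs$ on $D_s$, and we let $s\to0$. In the setting of Theorem \ref{main2}, apply Lemma \ref{lower} with $D=\Om$ and $D'=\Om_t$, and then Theorem \ref{outer} to the sheaf $\I_p^-$.

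If $\I^+_{p+n-1}\subset\I_p^-$, then \eqref{twosided}, used for $p+n-1$ and for $p$, gives
$$\underline G\le\overline G\le\frac1{p+2n-2}\,G_{\I_p^-}\le\frac p{p+2n-2}\,\underline G.$$
Letting $p\to\infty$, we find that $\underline G=\overline G$, and that this function is the limit of $p^{-1}G_{\I_p^-}$ along these $p$. By \eqref{twosided} it is also the supremum over all $p$. Finally, the equality $\underline G=\overline G$ means that $e^G$ is continuous and that $\exp G_{\I_\eps}(y)\to e^{G(x)}$ as $\eps\to0$, $y\to x$. This is locally uniform convergence.
\end{proof}

Proposition \ref{both} proves Theorem \ref{main2}.

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (iii) implies (iv). If (iv) holds, Proposition \ref{both} gives locally uniform convergence of $\exp G_{\I_\eps}$, the description of $G$, and \eqref{sandwich}. The convergence is uniform on $\Om$ because $B\rho\le G_{\I_\eps}\le0$ near $\partial\Om$. So (iv) implies (ii).

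By Lemma \ref{inner}, the family $G_{\I_\eps}$ is bounded in $L^1(\Om)$, hence relatively compact in $L^1_{\rm loc}$. So (ii) implies (i).

Assume (i), with limit $u$. Any sequence $\eps_j\to0$ has a subsequence along which all the powers $\I_{\eps_j}^p$ converge. Along it (iii) holds, so $\exp G_{\I_{\eps_j}}$ tends uniformly to a continuous function, which equals $e^u$ almost everywhere. This function does not depend on the subsequence, and (ii) follows.

It remains to show that (ii) implies (iii). Let $e^G$ be the uniform limit. Along some sequence, the sets $V(\I_\eps)$ tend to a finite set $Z\subset D_{s_0}$. By Lemma \ref{inner}, $G$ is then bounded on compact subsets of $\Om\setminus Z$. So $G_{\I_\eps}\to G$ uniformly on such sets, for the whole family. In particular, $V(\I_\eps)$ lies in any given neighborhood of $Z$ once $\eps$ is small.

Put $l=p+n-1$, and let $f=\lim f_j$ with $f_j\in\I_{\eps_j}^l$. The $f_j$ are uniformly bounded on $D_{s_0}$. By \eqref{schwarz} and Lemma \ref{inner}, $\log|f_j|\le l\,G_{\I_{\eps_j}}+C$ there. Hence
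\begin{equation}\label{fbound}
|f|\le Ce^{lG}\quad\text{on }D_{s_0}.
\end{equation}
Let $\eta>0$. A finite set has zero capacity, so there is a smooth function $\chi$ that vanishes near $Z$, equals $1$ outside a compact subset of $D_{s_0}$, and satisfies $\int(|1-\chi|^2+|\nabla\chi|^2)<\eta$. H\"ormander's theorem \cite[VIII.6]{De2}, with the weight $2lG_{\I_\eps}+|z|^2$, gives a solution of $\bar\partial v_\eps=f\,\bar\partial\chi$ on $\Om$ such that
$$\int_\Om|v_\eps|^2e^{-2lG_{\I_\eps}}\le C\int_\Om|f|^2|\bar\partial\chi|^2e^{-2lG_{\I_\eps}}\le C'\eta$$
for small $\eps$. The last step uses \eqref{fbound} and the uniform convergence on the support of $\bar\partial\chi$. The constants do not depend on $\eta$.

The function $F_\eps=\chi f-v_\eps$ is holomorphic on $\Om$ and equals $-v_\eps$ near $V(\I_\eps)$. By (C), $F_\eps\in\I_\eps^p$. Moreover $\int_\Om|F_\eps-f|^2\le C''\eta$. Thus the distance from $f$ to $\I_\eps^p$ in $\Oh(\Om)$ tends to $0$, that is, $f\in\liminf\I_\eps^p$. Such functions $f$ generate $\limsup\I_\eps^l$, so (iii) holds.
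\end{proof}

\section{Examples and questions}

\begin{exam}\label{families} Holomorphic families.\end{exam}
\noindent In the setting of either theorem, let $U$ be pseudoconvex and let $\J$ be a coherent ideal sheaf on $U\times\D$, with coordinates $(z,w)$. For $\eps\ne0$, let $\I_\eps$ be obtained from $\J$ by setting $w=\eps$. The saturation $\J_p=\bigcup_j(\J^p:w^j)$ is coherent and agrees with $\J^p$ where $w\ne0$. Let $\I_{(p)}$ be obtained from $\J_p$ by setting $w=0$.

\begin{prop}\label{flat}
For every $p$ we have $\I_p^+=\I_p^-=\I_{(p)}$ on $\Om$. Consequently $\exp G_{\I_\eps}$ converges locally uniformly as $\eps\to0$, and the limit satisfies \eqref{sandwich} for all $p$.
\end{prop}

\begin{proof}
By Cartan's Theorem A, $\J_p$ is generated by global sections $F$, and $F(\cdot,\eps)\to F(\cdot,0)$. So $\I_{(p)}\subset\I_p^-\subset\I_p^+$ on $\Om$.

Near a point $(x,0)$, take a presentation $\Oh^c\xrightarrow{\Sigma}\Oh^b\xrightarrow{\Gamma}\J_p\to0$. Exactness at $\Oh^b$ persists when we set $w=0$. Indeed, if $\Gamma q=wy$, then $y\in\J_p$ by saturation; so $y=\Gamma q'$, and $q-wq'$ is in the image of $\Sigma$.

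Now let $g_j\in\I^p_{\eps_j}(\Om)$ tend to $g$. By Theorem B and Lemma \ref{perturb}, $g_j=\Gamma(\cdot,\eps_j)q_j$ on a fixed polydisc about $x$, with $q_j$ uniformly bounded. By Montel's theorem, $g=\Gamma(\cdot,0)q$ near $x$. Hence $\I_p^+\subset\I_{(p)}$, and Proposition \ref{both} applies.
\end{proof}

For reduced curves this is the example of hyperplane sections in \cite{RT}. When $\J$ does not depend on $w$, we get Corollary \ref{cont}.\hfill$\square$

\begin{exam} The shift in {\rm(iii)} cannot be lowered.\end{exam}
\noindent Let $n\ge2$ and $0\in\Om$. Let $\I_\eps$ alternate, along a sequence, between $\m_0^n$ and $\mathfrak a=\langle z_1^n,\dots,z_n^n\rangle$. The two ideals have the same Green function. We have $\limsup\I_\eps^q=\m_0^{nq}$ and $\liminf\I_\eps^p=\mathfrak a^p$. The monomial $z_1^{n(p-1)}(z_1\cdots z_n)^{n-1}$ lies in $\m_0^{n(p+n-2)}$ but not in $\mathfrak a^p$. So (iii) fails for every $p$ if $n-1$ is replaced by $n-2$.\hfill$\square$

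\begin{exam}\label{homothetic} Homothetic pole sets.\end{exam}
\noindent Let $\Om=\B$, and let $\I_\eps$ be the ideal of $\eps S$ for a finite set $S\subset\C^n$. This is Example \ref{families} for the ideal of the union of the lines $\C\,(a,1)$, $a\in S$. The sheaf $\J_p$ consists of the functions that vanish to order $p$ along these lines, and it is generated by homogeneous polynomials. Hence $\I_{(p)}$ is generated by the leading forms of the polynomials that vanish to order at least $p$ on $S$.

Let $\omega_p$ be the least degree of such a nonzero polynomial; it is the Lelong number of $G_{\I_{(p)}}$ at $0$. Taking Lelong numbers in \eqref{sandwich}, we get
$$\frac{\omega_p}{p+n-1}\le\nu(G,0)\le\frac{\omega_p}p.$$
This recovers Waldschmidt's inequality \cite{Wa} and Nivoche's formula $\nu(G,0)=\lim\omega_p/p$ \cite{Ni2}. Thus \eqref{sandwich} is a pointwise version of that inequality.

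Now let $S$ consist of the $\binom sn$ intersection points of $s>n$ hyperplanes in general position. The product of their equations shows that $\omega_n\le s$, so $\nu(G,0)\le s/n$. For each $a\in S$, the product of the $s-n$ equations that do not vanish at $a$ vanishes on the rest of $S$. By a dimension count, evaluation on $S$ is therefore bijective on polynomials of degree at most $s-n$, so $\omega_1\ge s-n+1$. An inequality $G\le\theta\,G_{\I_{(1)}}$ then forces $\theta\le s/(n(s-n+1))$. Letting $s\to\infty$, we see that the factor $1/n$ in \eqref{sandwich} for $p=1$ cannot be increased.\hfill$\square$

\begin{exam} Nine points on a cubic.\end{exam}
\noindent The second question in \cite{RT} is whether $G=p^{-1}G_{\I_{(p)}}$ for some $p$, at least for hyperplane sections of curves. A classical configuration shows that the answer is negative. In Example \ref{homothetic}, take $n=2$ and nine points $a_i$ of $\C^2$ on a smooth projective cubic $\{Q=0\}$. Choose them so that $3H-\sum a_i$ is not a torsion class on the cubic, where $H$ is the class of a line.

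Let $P$ have degree at most $3p$ and vanish to order $p$ on $S$. If $Q$ did not divide $P$, then $P$, viewed as a form of degree $3p$, would cut out the divisor $p\sum a_i$ on the cubic. This is excluded. By induction, $P$ is a constant multiple of $Q^p$. So $\omega_p/p=3=(\#S)^{1/2}$, and $G=3\log|z|$ by \cite[Theorem 1.1]{Ni2}.

Take a line through $0$ on which the leading form of $Q$ vanishes. There, all elements of $\I_{(p)}$ vanish at $0$ to order at least $3p+1$. The Schwarz lemma and \eqref{sandwich} give, on that line,
$$\Big(1+\frac1p\Big)G\le\frac1p\,G_{\I_{(p)}}\le\Big(1+\frac1{3p}\Big)G.$$
So no $p$ gives equality, and the order $1/p$ of the error in \eqref{sandwich} is exact.

Other counterexamples follow from \cite{Ni2} and the recent proof of Nagata's conjecture (see \cite{Te}): for $r\ge10$ very general points the Lelong number of $G$ is $\sqrt r$, which may be irrational.\hfill$\square$

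\begin{exam} The vertices of a simplex.\end{exam}
\noindent For the poles $0,\eps e_1,\dots,\eps e_n$, it is shown in \cite[Section 5]{RT} that, up to a bounded term, $G$ equals
$$\max_{\emptyset\ne J\subset\{1,\dots,n\}}\frac1{\#J}\log\Big|\sum_{j\in J}z_j\cdot\prod_{j\in J}z_j\Big|,$$
and that $G=p^{-1}G_{\I_{(p)}}$ for $p=\operatorname{lcm}(1,\dots,n)$. The first question of \cite{RT} asks for the smallest such $p$.

On the line spanned by $e_1+\dots+e_k$, the function $G$ has Lelong number $(k+1)/k$ at $0$, while $G_{\I_{(p)}}$ has an integer Lelong number. So equality forces $k\mid p$ for every $k\le n$. The smallest index is therefore $\operatorname{lcm}(1,\dots,n)=e^{n+o(n)}$.\hfill$\square$

\begin{exam} Poles escaping to the boundary.\end{exam}
\noindent On $\Om=\D$, let $\I_j=\langle z^j-e^{-1}\rangle$. In $\Oh(\D)$ every power of $\I_j$ tends to the unit ideal, but
$$G_{\I_j}(z)=\log\left|\frac{z^j-e^{-1}}{1-e^{-1}z^j}\right|\to-1.$$
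Hence the lower limits in Theorem \ref{main2} cannot be taken on $\Om$ instead of $U$.\hfill$\square$

\bigskip

Two questions remain open.

\medskip
1. {\it Does Theorem \ref{outer} hold on the polydisc, or on all bounded convex domains?} It is the only place where strong pseudoconvexity is used, so Theorem \ref{main2} would follow on those domains.

\medskip
2. {\it For varieties of positive dimension, is some form of \eqref{hyp} also necessary for convergence?} We have proved necessity only in the setting of Theorem \ref{main}.

\end{document}
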